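\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\vN}{\mathbf{vN}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Irr}{Irr}

\begin{document}

\title[Realization of rigid C$^*$-bicategories on path spaces]
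{Realization of rigid C$^*$-bicategories\\ by semicircular operators on path spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and direct proof of the theorem of Giorgetti and Yuan that a rigid
C$^*$-bicategory with finite-dimensional centers embeds fully into the finite bimodules over
finite direct sums of II$_1$ factors. The proof uses neither C$^*$-Frobenius algebras nor any
earlier realization theorem. It includes the case of tensor C$^*$-categories, with spectrum of
any cardinality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Von Neumann algebras, their bimodules and the bounded intertwiners of bimodules are the model
example of a C$^*$-bicategory. Bimodules are composed horizontally by the relative tensor
product, while intertwiners are composed vertically, as operators, and have adjoints and norms.
If one admits only finite direct sums of II$_1$ factors, and only bimodules of finite dimension
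on both sides, one obtains a C$^*$-bicategory $\vN$ with two further properties. It is rigid,
meaning that each 1-morphism has a dual, and it has finite-dimensional centers, meaning that the
endomorphism algebra of each horizontal unit is finite-dimensional.

The realization problem asks whether an abstract C$^*$-bicategory with these two properties can
be found inside $\vN$. It goes back to Popa's reconstruction of subfactors from standard
invariants \cite{popa}, see also \cite{ps}. For tensor C$^*$-categories, where there is one object
and its unit is simple, it was solved by Hayashi and Yamagami in the amenable case \cite{hy}, by
Yamagami \cite{y03} and by Brothier, Hartglass and Penneys \cite{bhp} in the countably generated
case, and by Giorgetti and Yuan for arbitrary spectrum \cite{gy19}.

Giorgetti and Yuan then solved the general problem in \cite{gy23}. Their proof has two layers.
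The first is the theorem of \cite{gy19}, which rests on Tomita bimodules and amalgamated free
products. The second is a reduction to that theorem. The bicategory is cut into connected pieces,
each piece is encoded by C$^*$-Frobenius algebras and their bimodules, and each C$^*$-Frobenius
algebra in $\vN$ is shown to come from an extension of von Neumann algebras. The second layer was
later put into the general framework of Q-system completion \cite{chjp}, where a realization of a
tensor C$^*$-category is still the input.

In this note we replace both layers by one elementary construction. We form a graph whose
vertices are the objects of the bicategory and which has \emph{infinitely many} edges for
\emph{every} 1-morphism, the units included. The von Neumann algebras and the bimodules are
spaces of matrices indexed by the paths in this graph. The infinite supply of edges disposes of
the two points where work is usually needed. Fullness and the computation of the centers come
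from one identity between three matrix entries, two of which tend to zero
(Proposition~\ref{prop:full}). Finiteness of the bimodules and surjectivity of the tensorators
come from the triangle inequality (Proposition~\ref{prop:basis}). The number of objects, the
simplicity of the units and the size of the spectrum play no role, so no reduction is needed.

The construction belongs to a known family. It is a version of the one of Guionnet, Jones and
Shlyakhtenko \cite{gjs}, in the orthogonal form of \cite{jsw,ks}. Its closest relatives are the
versions for tensor C$^*$-categories in \cite{bhp,gy19,hhp}, and our bimodules are modelled on
those of \cite{bhp}. Commuting left and right semicircular operators are due to Voiculescu
\cite{vdn}; for operator-valued and planar Fock spaces see \cite{sh,hp}. The device of giving each
letter a distinct conjugate letter is taken from \cite{gy19}, and the point of view of module
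W$^*$-categories from \cite{jp}. Our loops labelled by units play the part of the auxiliary
algebra in the free products of \cite{popa,y03}. What we contribute is the choice of the graph
and the resulting short arguments. In particular, we do not need the decomposition of the Fock
space over the cup subalgebra, by which factoriality and relative commutants are obtained in
\cite{jsw,bhp}.

In Section~\ref{sec:prelim}, we state the few standard facts on C$^*$-bicategories that we take
for granted, and we review, with proofs, the categorical trace and infinite direct sums. Beyond
these facts we use only textbook von Neumann algebra theory.

In Section~\ref{sec:algebras}, we construct the von Neumann algebras and prove the two
propositions mentioned above.

In Section~\ref{sec:real}, we construct the bimodules and deduce the main theorem of \cite{gy23}:

\begin{thm}\label{thm:main}
Let $\bB$ be a small rigid C$^*$-bicategory with finite-dimensional centers. Then there exists a
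locally fully faithful $*$-bifunctor $\Phi:\bB\to\vN$.
\end{thm}

We do not address the two questions raised in \cite{gy23}, on infinite-dimensional centers and on
hyperfinite realizations. Nor does our construction give the hyperfinite realization of
multifusion C$^*$-categories, which is deduced there from \cite{hy}.

\section{Preliminaries on rigid \texorpdfstring{C$^*$}{C*}-bicategories}\label{sec:prelim}

Our terminology is that of \cite{gy23}. Thus a C$^*$-bicategory has unitary associators and
unitors, and its 1-morphisms admit finite direct sums and subobjects. A \textbf{$*$-bifunctor} is
a pseudofunctor whose local functors are $*$-functors and whose tensorators and unitors are
unitary. It is \textbf{locally fully faithful} if it is bijective on each space of 2-morphisms.

Fix $\bB$ as in Theorem~\ref{thm:main}. By the coherence theorem we may take it to be strict. We
write $L,M,N$ for objects, $X:M\to N$ for 1-morphisms, $\one_M$ for horizontal units and $1_X$
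for identity 2-morphisms. The horizontal composite of $X:L\to M$ and $Y:M\to N$ is
$YX:=Y\ot X:L\to N$. The space of 2-morphisms from $X$ to $Y$ is $\Hom(X,Y)$, understood to be
zero unless $X$ and $Y$ have the same source and the same target.

Rigidity means that each $X:M\to N$ has a \textbf{dual} $\ol X:N\to M$ with a \textbf{solution}
$\gamma\in\Hom(\one_M,\ol XX)$, $\ol\gamma\in\Hom(\one_N,X\ol X)$ of the conjugate equations
\begin{equation}\label{eq:conj}
(\ol\gamma^{\,*}\ot1_X)(1_X\ot\gamma)=1_X,\qquad
(1_{\ol X}\ot\ol\gamma^{\,*})(\gamma\ot1_{\ol X})=1_{\ol X}.
\end{equation}
The \textbf{flip} $(\ol\gamma,\gamma)$ is then a solution for $\ol X$. We use two standard facts,
see \cite{lr} and \cite[Lemma 8.12, Proposition 8.16]{gl}.
\begin{enumerate}
\item[(F1)] The dual $\ol X$ is unique up to unitary isomorphism, and it is simple if $X$ is.
Given one solution $(\gamma,\ol\gamma)$ for $X$ and $\ol X$, every other one has the form
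$((1_{\ol X}\ot g)\gamma,((g^*)^{-1}\ot1_{\ol X})\ol\gamma)$ with $g\in\End(X)$ invertible.
\item[(F2)] Since the abelian algebras $\End(\one_M)$ are finite-dimensional, so are all spaces
$\Hom(X,Y)$. Hence each 1-morphism is a finite direct sum of simple ones.
\end{enumerate}
Let $\Irr$ be a set of representatives of the unitary equivalence classes of simple 1-morphisms,
with all possible sources and targets.

\subsection{Balanced solutions of the conjugate equations}

On each $\End(\one_M)$, let $\psi$ be the linear functional with value $1$ on every minimal
projection.

\begin{defn}
A solution $(\gamma,\ol\gamma)$ for $X$ is \textbf{balanced} if the functionals
\[
\lambda(f):=\psi(\gamma^*(1_{\ol X}\ot f)\gamma),\qquad
\rho(f):=\psi(\ol\gamma^{\,*}(f\ot1_{\ol X})\ol\gamma)
\]
on $\End(X)$ are equal.
\end{defn}

The next lemma is known, see \cite{lr,y04} for simple units and \cite{bdh,pen} for non-simple
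ones.

\begin{lem}\label{lem:Tr}
Every 1-morphism has a balanced solution whose flip is balanced. There are faithful positive
functionals $\Tr$ on the algebras $\End(X)$, equal to $\psi$ when $X$ is a unit, such that
$\Tr(fg)=\Tr(gf)$ for $f\in\Hom(X,Y)$, $g\in\Hom(Y,X)$, and
\begin{equation}\label{eq:partial}
\Tr(f)=\Tr\big((\gamma^*\ot1_Z)(1_{\ol X}\ot f)(\gamma\ot1_Z)\big),\qquad f\in\End(XZ),
\end{equation}
for every balanced solution $(\gamma,\ol\gamma)$ for $X$.
\end{lem}

\begin{proof}
For $S\in\Irr$, a rescaling $(c\gamma,c^{-1}\ol\gamma)$ of any solution gives a balanced one
$(\gamma_S,\ol\gamma_S)$. Put $d_S:=\psi(\gamma_S^*\gamma_S)>0$. For $f\in\End(X)$ let
$\Tr(f):=\sum_Sd_S\tr_S(f)$, where $\tr_S(f)$ is the ordinary trace of $f$ acting on $\Hom(S,X)$.
These functionals are faithful and positive, and $\Tr(fg)=\Tr(gf)$.

Write $X=\bigoplus_iS_i$ and $\ol X=\bigoplus_i\ol{S_i}$ with $S_i\in\Irr$, by means of
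isometries $u_i$ and $\ol u_i$. The solution
\[
\gamma=\sum_i(\ol u_i\ot u_i)\gamma_{S_i},\qquad
\ol\gamma=\sum_i(u_i\ot\ol u_i)\ol\gamma_{S_i}
\]
has $\lambda(f)=\rho(f)=\sum_id_{S_i}\,u_i^*fu_i=\Tr(f)$, where $u_i^*fu_i$ is read as a scalar.
So it is balanced, and by the same computation so is its flip. By (F1), any other solution has
$\lambda=\Tr(h\,\cdot)$ and $\rho=\Tr(h^{-1}\,\cdot)$ with $h=gg^*$ positive. If it is balanced,
then $h=h^{-1}$, so $h=1$. Thus $\lambda=\rho=\Tr$ for \emph{all} balanced solutions. The trivial
solution for $\one_M$ gives $\Tr=\psi$ on $\End(\one_M)$.

Finally, take balanced solutions for $X$ and $Z$, and for $f\in\End(XZ)$ put
\[
f_1:=(\gamma_X^*\ot1_Z)(1_{\ol X}\ot f)(\gamma_X\ot1_Z),\qquad
f_2:=(1_X\ot\ol\gamma_Z^{\,*})(f\ot1_{\ol Z})(1_X\ot\ol\gamma_Z).
\]
The solution
$((1_{\ol Z}\ot\gamma_X\ot1_Z)\gamma_Z,\,(1_X\ot\ol\gamma_Z\ot1_{\ol X})\ol\gamma_X)$ for $XZ$
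has $\lambda(f)=\Tr(f_1)$ and $\rho(f)=\Tr(f_2)$. Computing $\Tr(f_1)$ with $\ol\gamma_Z$ and
$\Tr(f_2)$ with $\gamma_X$, we find that both are equal to
\[
\psi\big((\gamma_X\ot\ol\gamma_Z)^*(1_{\ol X}\ot f\ot1_{\ol Z})(\gamma_X\ot\ol\gamma_Z)\big).
\]
Hence this solution is balanced, and $\Tr(f)=\lambda(f)=\Tr(f_1)$.
\end{proof}

\subsection{Infinite direct sums of 1-morphisms}

We need a small part of the ind-completion of \cite{ny,jp}, which we describe by matrices. For a
1-morphism $X$, consider the finite-dimensional Hilbert space
$H_X:=\bigoplus_{S\in\Irr}\Hom(S,X)$, with inner product $u^*v\in\End(S)=\C$ on each summand.
Letting 2-morphisms act by composition, we get a faithful $*$-functor. We therefore regard
$\Hom(X,Y)$ as a space of operators from $H_X$ to $H_Y$.

A \textbf{family} $U=\bigoplus_iU_i$ is a set-indexed collection of 1-morphisms, with arbitrary
sources and targets. Put $H_U:=\bigoplus_iH_{U_i}$. For two families, $\Hom(U,V)$ is the space of
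bounded operators $t:H_U\to H_V$ whose matrix entries $t_{j,i}$ lie in $\Hom(U_i,V_j)$. Since the
entries range over finite-dimensional spaces, such operators are closed under products, adjoints
and $\sigma$-weak limits.

For a 1-morphism $Z$, let $UZ$ be the family of those $U_iZ$ that are defined. For
$t\in\Hom(U,V)$, let $t\ot1_Z$ be the matrix $(t_{j,i}\ot1_Z)$. A $*$-functor is contractive, so
the finite corners of this matrix have norm at most $\|t\|$, and $t\ot1_Z\in\Hom(UZ,VZ)$. The map
$t\mapsto t\ot1_Z$ preserves products and adjoints, as one sees entry by entry. It is normal,
because on bounded sets $\sigma$-weak convergence is entrywise convergence. The same holds for
$ZU$ and $1_Z\ot t$. For a 2-morphism $f\in\Hom(Z,Z')$, let $1_U\ot f$ be the diagonal matrix
with entries $1_{U_i}\ot f$. The interchange law
$(t\ot1_{Z'})(1_U\ot f)=(1_V\ot f)(t\ot1_Z)$ holds, again entry by entry.

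\section{Construction of the von Neumann algebras}\label{sec:algebras}

\subsection{Semicircular operators on the path space}

For every 1-morphism $X:M\to N$, fix a dual $\ol X$ and a balanced solution
$(\gamma_X,\ol\gamma_X)$ with balanced flip. For $X=\one_M$, take $\ol X=\one_M$ and identity
2-morphisms.

Define a directed graph whose vertices are the objects of $\bB$. For every $X:M\to N$ and every
integer $n\geq1$, draw an edge $a=a_n(X)$ from $M$ to $N$ and an edge $\ol a$ from $N$ to $M$.
All these edges are distinct. Put
\[
\ol{\ol a}:=a,\qquad [a]:=X,\qquad[\ol a]:=\ol X,\qquad
\gamma_a:=\gamma_X,\qquad\gamma_{\ol a}:=\ol\gamma_X.
\]
Then $(\gamma_a,\gamma_{\ol a})$ is a balanced solution for $[a]$, for every edge $a$ of either
kind.

\begin{notat}
A \textbf{path} is a word $w=b_1\cdots b_k$ of edges in which the source of $b_i$ is the target
of $b_{i+1}$. Its label is $[w]:=[b_1]\cdots[b_k]$, and we abbreviate $1_{[w]}$ to $1_w$. Each
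vertex $M$ has an empty path, with label $\one_M$. All empty paths are denoted by $\emptyset$.
The \textbf{path space} is the family
\[
F:=\bigoplus_{w}\,[w].
\]
For $X:M\to N$, the family $FX$ is indexed by the paths with source $N$. Exactly one of these is
empty, and the corresponding summand is $X$.
\end{notat}

For an edge $a$ from $M$ to $N$, define
\[
r_a=r_a^++r_a^-\in\Hom(F[a],F\one_M),\qquad l_a=l_a^++l_a^-\in\Hom([a]F,F)
\]
by the following entries, all the others being zero:
\begin{align*}
(r_a^+)_{wa,\,w}&:=1_{wa}, & (r_a^-)_{w,\,w\ol a}&:=1_w\ot\gamma_a^*,\\
(l_a^+)_{aw,\,w}&:=1_{aw}, & (l_a^-)_{w,\,\ol aw}&:=\gamma_{\ol a}^*\ot1_w.
\end{align*}
So $r_a$ adds the letter $a$ or deletes the letter $\ol a$ at the right end of a path, and $l_a$
does the same at the left end. Each of the four matrices has uniformly bounded entries, at most
one in each row and column, so it is bounded. In particular, $r_a^+$ is an isometry and
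$\|r_a^-\|\leq\|\gamma_a\|$.

\begin{lem}\label{lem:rel}
For an edge $a$ from $M$ to $N$ and any edge $b$,
\[
r_a^*=(r_{\ol a}\ot1_a)(1_F\ot\gamma_a),\qquad
r_a(l_b\ot1_a)=(l_b\ot1_{\one_M})(1_b\ot r_a).
\]
\end{lem}

\begin{proof}
The operator $(r_{\ol a}^+\ot1_a)(1_F\ot\gamma_a)$ has the entries $1_w\ot\gamma_a$ in the
positions $(w\ol a,w)$, so it is $(r_a^-)^*$. The operator $(r_{\ol a}^-\ot1_a)(1_F\ot\gamma_a)$
has the entries $1_w\ot\big((\gamma_{\ol a}^*\ot1_a)(1_a\ot\gamma_a)\big)=1_{wa}$ in the
positions $(w,wa)$, so it is $(r_a^+)^*$.

We check the second identity on a summand $[b][w][a]$. If $w$ is not empty, an operation at its
left end commutes with an operation at its right end, by the interchange law. (If $w$ is a single
letter, two deletions give zero in either order.) If $w$ is empty, both sides have the entry
$1_{ba}$ in row $ba$. The only other entry occurs when $b=\ol a$, in row $\emptyset$. It is
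$\gamma_a^*$ on the left-hand side and $\gamma_{\ol b}^*=\gamma_a^*$ on the right-hand side.
\end{proof}

\begin{defn}
The \textbf{generators} are the operators $1_F\ot f$, for a 2-morphism $f$, and
$r_a\ot1_Z\in\Hom(F[a]Z,FZ)$, for an edge $a$ and a 1-morphism $Z$ such that $[a]Z$ is defined.
For 1-morphisms $X$ and $Y$ with the same source, but possibly different targets, let
\[
\CD(X,Y)\subset\Hom(FX,FY)
\]
be the $\sigma$-weakly closed linear span of the products of generators leading from $FX$ to
$FY$. Put $A_M:=\CD(\one_M,\one_M)$. The \textbf{coefficients} of $t\in\CD(X,Y)$ are its entries
\[
t_w:=t_{w,\emptyset}\in\Hom(X,[w]Y).
\]
\end{defn}

The spaces $\CD(X,Y)$ are closed under products and, by Lemma~\ref{lem:rel}, under adjoints. In
particular, $A_M$ is a von Neumann algebra. The normal map $t\mapsto t\ot1_Z$ sends generators to
generators, hence $\CD(X,Y)$ into $\CD(XZ,YZ)$. Note also that $\sum_w\|t_w\|^2<\infty$, since
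$H_X$ is finite-dimensional.

\begin{lem}\label{lem:coeff}
An operator $t\in\CD(X,Y)$ is determined by its coefficients. If $b$ is an edge, and $v$ is a
path with the same target as $b$ that does not have $b$ as its leftmost letter, then the entry
$t_{v,b}$, when defined, is given by
\begin{equation}\label{eq:entry}
t_{v,b}=(\gamma_{\ol b}^*\ot1_{[v]Y})(1_b\ot t_{\ol bv}).
\end{equation}
\end{lem}

\begin{proof}
For every edge $b$ we have
\begin{equation}\label{eq:comm}
t\,(l_b\ot1_X)=(l_b\ot1_Y)(1_b\ot t).
\end{equation}
Indeed, the generators satisfy this by the interchange law and Lemma~\ref{lem:rel}, and it passes
to products, linear combinations and $\sigma$-weak limits. The $(v,\emptyset)$ entry of
\eqref{eq:comm} is \eqref{eq:entry}.

Suppose that the columns of $t$ indexed by paths of length at most $k$ vanish, and let $bw$ index
a column with $w$ of length $k$. Column $w$ of the right-hand side of \eqref{eq:comm} is zero.
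Column $w$ of the left-hand side is column $bw$ of $t$, because the term coming from $l_b^-$
involves a path of length $k-1$. So column $bw$ vanishes. By induction, $t=0$ if its column
$\emptyset$ is zero.
\end{proof}

\subsection{The trace}

For $t\in\CD(X,X)$, put $\tau(t):=\Tr(t_\emptyset)$.

\begin{prop}\label{prop:trace}
The functionals $\tau$ are normal, positive and faithful, and $\tau(st)=\tau(ts)$ for all
$s\in\CD(X,Y)$ and $t\in\CD(Y,X)$.
\end{prop}

\begin{proof}
Normality is clear. Positivity and faithfulness follow from $\tau(t^*t)=\sum_w\Tr(t_w^*t_w)$ and
Lemma~\ref{lem:coeff}. The operators $s$ such that $\tau(st)=\tau(ts)$ for all $t$ are closed
under products, linear combinations and $\sigma$-weak limits, so we may assume that $s$ is a
generator. For $s=1_F\ot f$, the claim is $\Tr(ft_\emptyset)=\Tr(t_\emptyset f)$. For
$s=r_a\ot1_Z$ and $t\in\CD(Z,[a]Z)$, the definition of $r_a$ and \eqref{eq:entry} give
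\[
(st)_\emptyset=(\gamma_a^*\ot1_Z)\,t_{\ol a},\qquad
(ts)_\emptyset=t_{\emptyset,a}=(\gamma_{\ol a}^*\ot1_{[a]Z})(1_a\ot t_{\ol a}).
\]
By \eqref{eq:conj}, the second equation yields
$t_{\ol a}=(1_{\ol a}\ot(ts)_\emptyset)(\gamma_a\ot1_Z)$. Substituting this into the first and
applying \eqref{eq:partial}, we get $\tau(st)=\tau(ts)$.
\end{proof}

\subsection{Intertwiners and finite bases}

We come to the two places where the infinitely many parallel edges are used. The first argument
is in the spirit of Murray and von Neumann's proof that a group with infinite conjugacy classes
generates a factor.

\begin{prop}\label{prop:full}
Let $X,Y:M\to N$ and $t\in\CD(X,Y)$. Then
\begin{equation}\label{eq:inter}
t\,(\beta\ot1_X)=(\beta\ot1_Y)\,t\qquad\text{for all }\beta\in A_N
\end{equation}
if and only if $t=1_F\ot f$ for some $f\in\Hom(X,Y)$. In this case $f=t_\emptyset$.
\end{prop}

\begin{proof}
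The operators $1_F\ot f$ satisfy \eqref{eq:inter} by the interchange law. Conversely, assume
\eqref{eq:inter}. By Lemma~\ref{lem:coeff}, it suffices to show that $t_w=0$ for every non-empty
path $w$. We may assume that $w$ goes from $N$ to $N$, since otherwise $\Hom(X,[w]Y)=0$.

Let $e=a_n(\one_N)$, with $n$ so large that $e$ does not occur in $w$. Then $r_e\in A_N$, and
$\gamma_e$ and $\gamma_{\ol e}$ are identities. The $(we,\emptyset)$ entry of \eqref{eq:inter}
for $\beta=r_e$ reads $t_{we,e}=t_w+t_{we\ol e}$. On the other hand, $t_{we,e}=t_{\ol ewe}$ by
\eqref{eq:entry}. Therefore
\[
t_w=t_{\ol ewe}-t_{we\ol e}.
\]
As $n\to\infty$, both terms on the right tend to zero, because the coefficients of $t$ are
square-summable. Hence $t_w=0$.
\end{proof}

\begin{cor}\label{cor:II1}
Each $A_M$ is a finite direct sum of II$_1$ factors, and $\tau$ has value $1$ on its minimal
central projections.
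\end{cor}

\begin{proof}
By Proposition~\ref{prop:full} with $X=Y=\one_M$, the center of $A_M$ is $1_F\ot\End(\one_M)$. By
Proposition~\ref{prop:trace}, $A_M$ is thus the direct sum of the finite factors
$(1_F\ot p)A_M$, where $p$ runs over the minimal projections of $\End(\one_M)$, and
$\tau(1_F\ot p)=\psi(p)=1$. (The sum is empty if $\one_M$ is zero.) For $e=a_n(\one_M)$, the only
non-zero coefficient of $(1_F\ot p)r_e$ is $p$, at the path $e$. These elements are linearly
independent as $n$ varies, so each of the factors is infinite-dimensional.
\end{proof}

The second argument is the usual Fock space lower bound for a sum of squares of free semicircular
elements. It produces bases in the sense of Pimsner and Popa.

\begin{prop}\label{prop:basis}
For every $X:M\to N$ there are $v_1,\dots,v_k\in\CD(\one_M,X)$ such that $\sum_iv_iv_i^*=1_{FX}$.
We call them a \textbf{basis} for $X$.
\end{prop}

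\begin{proof}
Choose an integer $k>\|\gamma_X\|^2$ and put $a_i:=a_i(X)$ for $1\leq i\leq k$. Let
$\xi\in H_{FX}$. The $r_{a_i}^+$ are isometries, so $\sum_i\|r_{a_i}^+\xi\|^2=k\|\xi\|^2$. The
operator $r_{a_i}^-$ is supported on the paths whose rightmost letter is $\ol{a_i}$. These sets
of paths are disjoint, so $\sum_i\|r_{a_i}^-\xi\|^2\leq\|\gamma_X\|^2\|\xi\|^2$. By the triangle
inequality,
\[
\Big(\sum_i\|r_{a_i}\xi\|^2\Big)^{1/2}\geq\big(\sqrt k-\|\gamma_X\|\big)\|\xi\|.
\]
Hence $h:=\sum_ir_{a_i}^*r_{a_i}$ is invertible in the von Neumann algebra $\CD(X,X)$, and we can
take $v_i:=h^{-1/2}r_{a_i}^*$.
\end{proof}

\section{Realization as finite bimodules}\label{sec:real}

\subsection{The Connes bimodule of a 1-morphism}

We first recall the structure of $\vN$, see \cite[Section IX.3]{tak}. Its objects are the finite
direct sums $A$ of II$_1$ factors, each with the trace that has value $1$ on the minimal central
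projections. A $B$-$A$-bimodule $K$ is a Hilbert space with commuting normal unital actions of
$B$ on the left and $A$ on the right. It is \textbf{finite} if its cut-downs by minimal central
projections have finite left and right Murray--von Neumann dimensions. This is the case if, on
each side, finitely many vectors generate a dense submodule. The 1-morphisms from $A$ to $B$ are
the finite $B$-$A$-bimodules, the 2-morphisms are the bounded bimodule maps, and the unit at $A$
is $L^2(A)$.

By the commutation theorem, the bounded right $A$-linear operators on $L^2(A)$ are the left
multiplications by elements of $A$. A vector $\eta\in K$ is \textbf{bounded} if
$\alpha\mapsto\eta\alpha$ extends to a bounded operator $L_\eta:L^2(A)\to K$. For two such
vectors, put $\ip{\eta}{\eta'}_A:=L_\eta^*L_{\eta'}\in A$. The \textbf{relative tensor product}
$K\ot_AK'$ is densely spanned by the vectors $\eta\ot_A\xi$, with $\eta\in K$ bounded and
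$\xi\in K'$, and
\[
\ip{\eta\ot_A\xi}{\eta'\ot_A\xi'}=\ip{\xi}{\ip{\eta}{\eta'}_A\,\xi'}.
\]
The associators rebracket elementary tensors, and the unitors are given by the actions.

\begin{defn}
Put $\Phi(M):=A_M$. For $X:M\to N$, let $\Phi(X)$ be the completion of $\CD(\one_M,X)$ for the
inner product $\ip{x}{x'}:=\tau(x^*x')$, with the actions
\[
\beta\cdot x\cdot\alpha:=(\beta\ot1_X)\,x\,\alpha,\qquad\beta\in A_N,\ \alpha\in A_M.
\]
For $t\in\CD(X,Y)$, let $L_t:\Phi(X)\to\Phi(Y)$ be the extension of $x\mapsto tx$. For a
2-morphism $f$, put $\Phi(f):=L_{1_F\ot f}$.
\end{defn}

We have $\|L_t\|\leq\|t\|$, $L_{st}=L_sL_t$ and $L_{t^*}=L_t^*$. In particular, the left action is
a $*$-representation. So is the right action, because $\tau$ is a trace on $A_M$. Both are normal,
since $\tau(x^*(\beta\ot1_X)x'\alpha)$ is normal in $\alpha$ and in $\beta$. Thus $\Phi(X)$ is an
$A_N$-$A_M$-bimodule, and $\Phi(\one_M)=L^2(A_M)$.

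\begin{lem}\label{lem:finite}
The bimodule $\Phi(X)$ is finite.
\end{lem}

\begin{proof}
Let $x\in\CD(\one_M,X)$. If $(v_i)$ is a basis for $X$, then $x=\sum_iv_i\cdot(v_i^*x)$ with
$v_i^*x\in A_M$. So the $v_i$ generate $\CD(\one_M,X)$ as a right module.

For the left action, let $(v'_j)$ be a basis for $\ol X$ and put
$\tilde x:=(1_F\ot\ol\gamma_X^{\,*})(x\ot1_{\ol X})\in\CD(\ol X,\one_N)$. By the interchange law
and \eqref{eq:conj},
\[
x=(\tilde x\ot1_X)(1_F\ot\gamma_X)=\sum_j(\tilde xv'_j)\cdot u_j,\qquad
u_j:=({v'_j}^*\ot1_X)(1_F\ot\gamma_X).
\]
Here $\tilde xv'_j\in A_N$, and the finitely many $u_j\in\CD(\one_M,X)$ do not depend on $x$.
\end{proof}

\begin{lem}\label{lem:module}
Let $X$ and $Y$ have source $M$. Then $t\mapsto L_t$ is a bijection from $\CD(X,Y)$ onto the
bounded right $A_M$-linear maps from $\Phi(X)$ to $\Phi(Y)$. In particular, the bounded vectors
of $\Phi(Y)$ are the elements of $\CD(\one_M,Y)$, and $\ip{y}{y'}_{A_M}=y^*y'$.
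\end{lem}

\begin{proof}
Let $(v_i)$ and $(v'_j)$ be bases for $X$ and $Y$. If $L_t=0$, then $t=\sum_i(tv_i)v_i^*=0$. If
$T:\Phi(X)\to\Phi(Y)$ is bounded and right $A_M$-linear, then so is the operator
$L_{v'_j}^*TL_{v_i}$ on $L^2(A_M)$, which therefore equals $L_{\alpha_{ji}}$ for some
$\alpha_{ji}\in A_M$. It follows that $T=L_t$ with $t=\sum_{i,j}v'_j\alpha_{ji}v_i^*$. The last
assertion is the case $X=\one_M$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Corollary~\ref{cor:II1} and Lemma~\ref{lem:finite}, $\Phi$ sends objects and 1-morphisms of
$\bB$ to objects and 1-morphisms of $\vN$.

Let $X,Y:M\to N$. By Lemma~\ref{lem:module}, the bounded bimodule maps from $\Phi(X)$ to
$\Phi(Y)$ correspond bijectively to the $t\in\CD(X,Y)$ that satisfy \eqref{eq:inter}. By
Proposition~\ref{prop:full}, these correspond bijectively to the $f\in\Hom(X,Y)$, via
$t=1_F\ot f$. So each local functor of $\Phi$ is a fully faithful $*$-functor.

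For $X:L\to M$ and $Y:M\to N$, define the tensorator by
\[
J_{Y,X}:\Phi(Y)\ot_{A_M}\Phi(X)\to\Phi(YX),\qquad y\ot_{A_M}x\mapsto(y\ot1_X)\,x,
\]
where $y\in\CD(\one_M,Y)$ and $x\in\CD(\one_L,X)$. By Lemma~\ref{lem:module}, such tensors span a
dense subspace, and
\[
\ip{y\ot_{A_M}x}{y'\ot_{A_M}x'}=\tau\big(x^*(y^*y'\ot1_X)x'\big)=\ip{(y\ot1_X)x}{(y'\ot1_X)x'}.
\]
So $J_{Y,X}$ is a well-defined isometry, and it clearly respects both actions. If $(v_i)$ is a
basis for $Y$, then every $z\in\CD(\one_L,YX)$ can be written as
\[
z=\sum_i(v_i\ot1_X)\,x_i,\qquad x_i:=(v_i^*\ot1_X)\,z\in\CD(\one_L,X).
\]
Hence $J_{Y,X}$ is unitary. It is natural because, for $f\in\Hom(X,X')$ and $g\in\Hom(Y,Y')$, the
interchange law gives
\[
\big(((1_F\ot g)y)\ot1_{X'}\big)(1_F\ot f)\,x=(1_F\ot g\ot f)(y\ot1_X)\,x.
\]

It remains to check the coherence axioms. If $Z$ has source $N$ and $z\in\CD(\one_N,Z)$, then the
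two composites of tensorators from $\Phi(Z)\ot_{A_N}\Phi(Y)\ot_{A_M}\Phi(X)$ to $\Phi(ZYX)$ both
send $z\ot_{A_N}y\ot_{A_M}x$ to $(z\ot1_{YX})(y\ot1_X)x$. As the unitor of $\Phi$ at $M$ we take
the identity of $L^2(A_M)=\Phi(\one_M)$. The unit axioms hold because, for $\alpha\in A_M$,
\[
J_{\one_M,X}(\alpha\ot_{A_M}x)=\alpha\cdot x,\qquad
J_{Y,\one_M}(y\ot_{A_M}\alpha)=y\cdot\alpha.
\]
Thus $\Phi$ is a locally fully faithful $*$-bifunctor. \qed

\begin{rem}
Bases can be transported along unitary 2-morphisms. So it is enough to draw the edges $a_n(X)$
and $\ol{a_n(X)}$ for the units and for one $X$ in each other unitary equivalence class. If $\bB$
has countably many objects and $\Irr$ is countable, there are then only countably many paths, and
the algebras $A_M$ have separable preduals.
\end{rem}

\end{document}
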